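\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\widehat D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the Linearizability Criterion for $3$-Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with all computations done by hand, that the
linearizations of a nonparallelizable planar $3$-web correspond to the real
smooth solutions of five algebraic equations in one unknown, whose
coefficients are differential invariants of orders at most eight and nine.
This is the theorem of Goldberg and Lychagin with a corrected system of
equations. The degrees drop from $17,18,18,24,24$ to $14,13,13,13,13$, and the
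bound on the number of linearizations drops from fifteen to fourteen.
\end{abstract}

\section{Introduction}

Let $W$ be a smooth $3$-web on a connected, simply connected surface $M$. A
\emph{linearization} of $W$ is a local diffeomorphism $M\to\mathbb{RP}^2$ that
takes every leaf into a line. We call $W$ \emph{nonparallelizable} if its
curvature is nonzero on a dense set.

Blaschke \cite[\S17]{B} asked for the conditions under which a linearization
exists, and expected them to have order nine. Grifone, Muzsnay and Saab
\cite{GMS} and Goldberg and Lychagin \cite{GL}, following an approach of
Akivis, reduced the question to algebra. The main theorem of \cite{GL} says
that a nonparallelizable web is linearizable exactly when five algebraic
equations, of degrees at most $17,18,18,24,24$, have a real smooth solution.
Their resultants are invariants of orders eight and nine. Both papers rest on
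large symbolic computations. Agafonov \cite{A} gives a short criterion in terms
of differential equations, and leaves the elimination of its unknown function
to computer algebra.

The particular equations of \cite{GL} cannot be kept. They are reported there
to exclude the web with web function $f=(x+y)e^{-x}$, which is linearized by
$(x,y)\mapsto(f,y)$, as Dufour observed (see \cite{M}). Moreover, we show in
Section~\ref{example} that even with correct arithmetic they admit webs that
are not linearizable. We therefore prove the theorem with new equations:

\begin{enumerate}
\item[(i)] The projective classes of linearizations of any nonparallelizable
web correspond bijectively to the real smooth solutions of five algebraic
equations of degrees at most $14,13,13,13,13$ (Theorem~\ref{main}).

\item[(ii)] Linearizability is decided by the vanishing of relative invariants
of orders at most eight and nine, together with the reality condition that
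also appears in \cite{GL} (Theorems~\ref{inv} and~\ref{gcd}).
\end{enumerate}

Our coefficients are rational in the curvature and its covariant derivatives,
and the equations are imposed on a dense open set. Unlike those of \cite{GL},
the formulae depend on the ranks of two Hankel matrices. All values of these
ranks are treated at once, so no web is excluded.

Three things shorten the proof. In a complex frame the leading part of each
obstruction has at most two terms. These leading parts alone show that the
unknown function and its derivative are roots of two \emph{monic} polynomials.
Finally, the derivative of a root of a monic polynomial is a polynomial in
that root, and this makes the differential equation itself algebraic.

Gronwall \cite{Gr} conjectured that a nonparallelizable web has at most one
class of linearizations. Finite bounds go back to Bol \cite{Bol} and
Bor\r{u}vka \cite{Bor}. The bound in \cite{GMS,GL} is $15$, and Vaona \cite{V}
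sketched an argument for $11$; see \cite{A} for the history. From (i) we
get~$14$.

Sections 3 and 4 rederive the differential equations and first obstructions of
\cite{GMS,AGL,GL}, using a linear system in the manner of Wilczynski. Complex
vector fields were already used in this problem by Bol (see the account in
\cite{GMS}). Reduction by leading forms, the eigenvalue method and Hermite's
matrix of power sums are classical tools of elimination theory
(cf.\ \cite[Ch.~2]{CLO}). We prove what we need of them, and the proofs of (i)
and (ii) use no result of the papers cited.

\section{Basic Constructions}

\subsection{Structure Equations}

Define the foliations by $1$-forms with $\omega_1+\omega_2+\omega_3=0$. The
connection form $\gamma$ and the curvature $K$ are determined by
\[
d\omega_j=\omega_j\wedge\gamma,\qquad d\gamma=K\,\omega_1\wedge\omega_2 .
\]
Put $\varepsilon=\exp(2\pi i/3)$, $\theta=(\omega_1-\omega_2)/\sqrt3+i\omega_3$
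and $k=i\sqrt3\,K/4$. Then
\[
\omega_j=\im(\varepsilon^j\theta),\qquad d\theta=\theta\wedge\gamma,\qquad
d\gamma=-k\,\theta\wedge\bar\theta .
\]
The leaves are tangent to the real vectors $X$ with $\theta(X)^3=1$.

\subsection{Covariant Derivatives}

A quantity $h$ has \emph{weight} $w$ if it is multiplied by $s^w$ when the
forms $\omega_j$ are divided by a function $s$. Its covariant derivatives
$h_1=D_1h$ and $h_2=D_2h$, of weight $w+1$, are defined by
\[
dh-wh\gamma=h_1\theta+h_2\bar\theta .
\]
They obey the Leibniz rule, and $d^2h=0$ reads
\begin{equation}\label{comm}
D_1D_2h-D_2D_1h=wkh .
\end{equation}
Subscripts on lower-case Latin letters and on $\alpha,\beta$ denote covariant
derivatives, with $h_{12}=\frac12(D_1D_2+D_2D_1)h$. Subscripts on capitals are
labels. \emph{Complex conjugation interchanges $D_1$ and $D_2$ and sends $k$
to $-k$}, so only half of each computation has to be done.

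If the web is given by the level curves of $x$, $y$ and $f(x,y)$, with
$\omega_3=df$, then $K=-(f_xf_y)^{-1}(\log|f_x/f_y|)_{xy}$. It has weight two
and order three in $f$. We write $\A_n$ for the complex algebra generated by
$k$, $k^{-1}$ and the covariant derivatives of $k$ of order at most $n-3$. Its
elements of a given weight are relative invariants of order at most $n$.

\section{The Linearization Equations}

\begin{proposition}\label{lin}
The projective classes of linearizations of $W$ correspond bijectively to the
real smooth solutions $u$, of weight one, of the conjugate equations
\begin{equation}\label{pde}
u_{11}=uu_2-k_2,\qquad u_{22}=uu_1+k_1 .
\end{equation}
\end{proposition}

\begin{proof}
Lift a local diffeomorphism $M\to\mathbb{RP}^2$ to a map $z:M\to\mathbb R^3$,
and give $z$ the weight $-2/3$. The function $\det(z,z_1,z_2)$ has weight zero,
is imaginary and nonzero, and is multiplied by $s^3$ when $z$ is multiplied by
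$s$. So exactly one lift has $\det(z,z_1,z_2)=i$. Differentiating this
equation and using \eqref{comm}, we find functions $\sigma,\tau$ such that,
modulo $z$,
\[
z_{11}\equiv\sigma z_1+\tau z_2,\qquad
D_1z_2\equiv D_2z_1\equiv-\bar\sigma z_1-\sigma z_2,\qquad
z_{22}\equiv\bar\tau z_1+\bar\sigma z_2 .
\]
For $X=\zeta D_1+\bar\zeta D_2$ with $\zeta^3=1$ this gives
$\det(z,Xz,X^2z)=-2\im(\tau-3\zeta\sigma)$. Hence all three foliations become
straight if and only if $\sigma=0$ and $\tau$ is real. With $\tau=-u/3$, this
means that
\begin{equation}\label{frame}
\begin{aligned}
D_1z_1&=-\tfrac13uz_2+\alpha z, & D_2z_1&=(\beta+\tfrac13k)z,\\
D_2z_2&=-\tfrac13uz_1+\bar\alpha z,\qquad & D_1z_2&=(\beta-\tfrac13k)z
\end{aligned}
\end{equation}
for a complex function $\alpha$ and real functions $u,\beta$.

The integrability conditions of this linear system for $(z,z_1,z_2)$ are the
relations \eqref{comm}. The one for $z$ holds already, and those for $z_1$ and
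$z_2$ are conjugate. For $z_1$ we get
\[
(\beta-\tfrac19u^2)z_1+(\tfrac13u_2-\alpha)z_2
+(\beta_1+\tfrac13k_1+\tfrac13u\bar\alpha-\alpha_2)z=0,
\]
that is, $\beta=u^2/9$, $\alpha=u_2/3$ and $u_{22}=uu_1+k_1$.

Thus a linearization yields a solution of \eqref{pde}, which is unchanged by
the projective group $SL_3(\mathbb R)$. Conversely, a solution makes
\eqref{frame} completely integrable. The system preserves the conditions
$\bar z=z$, $\bar z_1=z_2$ and $\det(z,z_1,z_2)=i$, and $SL_3(\mathbb R)$ acts
transitively on the initial values satisfying them. By the Frobenius theorem,
$u$ comes from exactly one class of linearizations.
\end{proof}

\noindent\textbf{Remark.} Equations \eqref{pde} are the equations
$I_1(\mu)=I_2(\mu)=0$ of \cite{GL}. Indeed, for $u=\frac{\sqrt3}2\mu$ one has
$u_{11}-uu_2+k_2=-\frac{\sqrt3}8(\bar\varepsilon I_1+\varepsilon I_2)$.

\section{The First Obstruction}

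Let $u$ be a real solution of \eqref{pde}, and put $p=u_1$, $q=u_2$,
$r=u_{12}$. Then
\begin{equation}\label{pq}
p_1=uq-k_2,\quad p_2=r-\tfrac12ku,\quad q_1=r+\tfrac12ku,\quad q_2=up+k_1 .
\end{equation}
Relation \eqref{comm} for $p$ and for $q$ gives
\begin{equation}\label{r}
\begin{aligned}
r_1&=B_1:=q^2+u^2p+\tfrac52kp+\tfrac32k_1u-k_{22},\\
r_2&=B_2:=p^2+u^2q-\tfrac52kq-\tfrac32k_2u+k_{11}.
\end{aligned}
\end{equation}
Next,
\begin{align*}
D_1r_2={}&4upq+u^2r-\tfrac54k^2u\\
&+\tfrac12ku^3-\tfrac52kr-\tfrac72k_2p-\tfrac52k_1q-\tfrac32uD_1k_2+k_{111},
\end{align*}
where the first line is real. We subtract the conjugate and apply \eqref{comm}
to $r$:
\begin{equation}\label{first}
3kr=ku^3-5kr-6k_2p-6k_1q-3k_{12}u+k_{111}+k_{222}.
\end{equation}
From now on we work on the dense open set where $k\ne0$. There
\begin{equation}\label{F}
r=F:=\tfrac18u^3+ap+bq+cu+e,
\end{equation}
with the coefficients
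\[
a=-\frac{3k_2}{4k},\quad b=-\frac{3k_1}{4k},\quad c=-\frac{3k_{12}}{8k},\quad
e=\frac{k_{111}+k_{222}}{8k}\qquad\text{in }\A_6 .
\]

Now regard $u,p,q$ as independent variables. The \emph{total derivatives}
$\D_1,\D_2$ of a polynomial in these variables are computed by the rules
$u_1=p$, $u_2=q$ and \eqref{pq}, with $F$ in place of $r$. They map
$\A_n[u,p,q]$ to $\A_{n+1}[u,p,q]$. By \eqref{r} and \eqref{F}, every solution
annihilates the polynomials
\[
G_1=B_1-\D_1F,\qquad G_2=B_2-\D_2F\qquad\text{in }\A_7[u,p,q].
\]

\section{The Second Obstruction and the Algebraic System}

\subsection{Leading Forms}

Give $u,p,q$ the \emph{degrees} $1,2,2$, and give the coefficients degree
zero. The part of highest degree of a polynomial is its \emph{leading form},
and dots will stand for terms of lower degree. A total derivative raises the
degree by at most one. The part of it that does so is the derivation
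\[
\D_1:(u,p,q)\mapsto(p,\ uq,\ \tfrac18u^3),\qquad
\D_2:(u,p,q)\mapsto(q,\ \tfrac18u^3,\ up).
\]
Therefore
\begin{equation}\label{G}
G_1=q^2+\tfrac58u^2p+\cdots,\qquad G_2=p^2+\tfrac58u^2q+\cdots,
\end{equation}
and $\D_1G_1=\frac54up^2+\frac78u^3q+\cdots$,
$\D_2G_1=\frac{13}4upq+\frac5{64}u^5+\cdots$. So every solution also
annihilates the following elements of $\A_8[u,p,q]$:
\begin{equation}\label{H}
\begin{aligned}
H_0&=\tfrac12(\D_2G_1+\D_1G_2)=\tfrac{13}4upq+\tfrac5{64}u^5+\cdots,\\
H_1&=\D_1G_1-\tfrac54uG_2=\tfrac3{32}u^3q+\cdots,\\
H_2&=\D_2G_2-\tfrac54uG_1=\tfrac3{32}u^3p+\cdots .
\end{aligned}
\end{equation}
These five leading forms do not depend on the web. The next lemma lets us
ignore the remaining terms.

\begin{lemma}\label{eigen}
Let $E_1,\dots,E_m$ be polynomials in $u,p,q$, each of a definite weight, whose
leading forms have constant coefficients. Suppose that monomials
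$Y_1=1,Y_2,\dots,Y_n$ span $\mathbb C[u,p,q]$ modulo the ideal of these forms.
For every polynomial $h$ of weight $w$ there is an $n\times n$ matrix $L_h$,
polynomial in the coefficients of $h,E_1,\dots,E_m$, such that the value of $h$
at any common zero of the $E_j$ is an eigenvalue of $L_h$. The coefficient of
$T^{n-j}$ in $\det(T-L_h)$ has weight $jw$.
\end{lemma}

\begin{proof}
Write each monomial, once and for all, as a linear combination of the $Y_i$
plus a sum of multiples of the leading forms, all terms having the same degree.
Replacing the leading forms by the $E_j$ produces an error of lower degree. By
induction on the degree, $hY_i\equiv\sum_j(L_h)_{ij}Y_j$ modulo
$E_1,\dots,E_m$. At a common zero, $(Y_1,\dots,Y_n)$ is thus an eigenvector; it
is nonzero because $Y_1=1$. Each step respects weights, so $(L_h)_{ij}$ has
weight $w+\deg Y_i-\deg Y_j$.
\end{proof}

Modulo the leading forms of $G_1,G_2,H_0$ we have
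\begin{equation}\label{rules}
p^2\equiv-\tfrac58u^2q,\qquad q^2\equiv-\tfrac58u^2p,\qquad
upq\equiv-\tfrac5{208}u^5 .
\end{equation}
Each rule lowers the total exponent of $p$ and $q$, so the monomials $u^j$,
$u^jp$, $u^jq$ and $pq$ span the quotient. The leading forms of $H_1,H_2$ add
$u^3p\equiv u^3q\equiv0$, and the last rule, multiplied by $u^2$, then gives
$u^7\equiv0$. Fourteen monomials remain:
\[
1,\ u,\ \dots,\ u^6,\qquad p,\ up,\ u^2p,\qquad q,\ uq,\ u^2q,\qquad pq .
\]
Apply Lemma~\ref{eigen} to the five polynomials \eqref{G}, \eqref{H}, and put
\[
\chi(T)=\re\det(T-L_u),\qquad \psi(T)=\det(T-L_p).
\]
Real parts and conjugates of polynomials in $T$ are taken coefficientwise. We
have proved the following.

\begin{proposition}\label{monic}
The polynomials $\chi,\psi\in\A_8[T]$ are monic of degree $14$. Every real
solution of \eqref{pde} satisfies $\chi(u)=0$ and $\psi(u_1)=0$.
\end{proposition}

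\subsection{Derivatives of Roots}

\begin{lemma}\label{roots}
Let $\Phi(T)$ be monic of degree $n$, the coefficient of $T^{n-j}$ being a
smooth function of weight $jw$. Suppose that $\Phi$ has exactly $d$ distinct
complex roots at each point of an open set. Then locally these roots are smooth
functions. Let $N_j$ be the sum of their $j$th powers, counted with
multiplicity. The linear system
\begin{equation}\label{hankel}
\sum_{l=0}^{d-1}N_{j+l}\,C_l=\frac{D_1N_{j+1}}{j+1},\qquad j=0,\dots,d-1,
\end{equation}
has a unique solution, and every root $t$ satisfies $t_1=\sum_lC_lt^l$.
\end{lemma}

\begin{proof}
The roots vary continuously and cannot split, since $d$ is constant. So each
root $t$ has locally constant multiplicity $m(t)$. It is a simple root of
$\Phi^{(m(t)-1)}$, and hence smooth. Equations \eqref{hankel} say that
\[
\sum_t m(t)\,t^j\Bigl(\sum_lC_lt^l-t_1\Bigr)=0,\qquad j=0,\dots,d-1 .
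\]
The Vandermonde matrix of the distinct roots is invertible. Hence these
equations hold exactly when all the brackets vanish, and this determines the
$C_l$.
\end{proof}

Note that the $N_j$ are polynomials in the coefficients of $\Phi$, and that $d$
is the rank of the Hankel matrix $(N_{j+l})_{0\le j,l<n}$.

\subsection{The Five Equations}

Let $M_0$ be the set of points near which $k\neq0$ and the numbers of distinct
roots of $\chi$ and of $\psi$ are constant. These numbers are bounded and lower
semicontinuous, so $M_0$ is open and dense in $M$. On $M_0$, let $P(T)$ and
$S(T)$ be the polynomials $\sum C_lT^l$ that Lemma~\ref{roots} attaches to
$\chi$ and to $\psi$. Define real polynomials $Q_0,\dots,Q_4$ by
\begin{equation}\label{Q}
\begin{aligned}
Q_0&=\chi(T),\\
Q_1+iQ_2&=\psi(P(T))\bmod\chi,\\
Q_3+iQ_4&=\bigl(S(P(T))-T\bar P(T)+k_2\bigr)\bmod\chi,
\end{aligned}
\end{equation}
where ``mod'' denotes the remainder of division. The polynomial $Q_0$ has
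degree $14$, and its coefficients are relative invariants of order at most
eight. The other four have degree at most $13$. By \eqref{hankel}, their
coefficients are quotients of elements of $\A_9$, and are relative invariants
of order at most nine.

\begin{theorem}\label{main}
Let $W$ be a nonparallelizable $3$-web. A real smooth function $u$ on $M$
solves \eqref{pde} if and only if it satisfies on $M_0$ the algebraic equations
\begin{equation}\label{system}
Q_0(u)=Q_1(u)=Q_2(u)=Q_3(u)=Q_4(u)=0 .
\end{equation}
Hence the projective classes of linearizations of $W$ correspond bijectively to
the real smooth solutions of \eqref{system}.
\end{theorem}

\begin{proof}
Either system implies $\chi(u)=0$; for \eqref{pde} this is
Proposition~\ref{monic}. By Lemma~\ref{roots}, $u_1=P(u)$ and $u_2=\bar P(u)$
on $M_0$. The equations $Q_1(u)=Q_2(u)=0$ now say that $\psi(u_1)=0$, so they
too follow from either system. By Lemma~\ref{roots} again, $u_{11}=S(u_1)$.
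Thus in both cases
\[
Q_3(u)+iQ_4(u)=u_{11}-uu_2+k_2\qquad\text{on }M_0 .
\]
The right-hand side is continuous on $M$, and $M_0$ is dense. This proves the
equivalence, and Proposition~\ref{lin} gives the last assertion.
\end{proof}

\begin{corollary}
A nonparallelizable $3$-web has at most $14$ projective classes of
linearizations.
\end{corollary}

\begin{proof}
By \eqref{pq} and \eqref{r}, the functions $u,p,q,r$ satisfy a closed system of
ordinary differential equations along every curve in $M$. So two solutions of
\eqref{pde} that agree on an open set are equal. Fifteen different solutions
would therefore take fifteen different values at some point of $M_0$, and all
of these would be roots of $\chi$.
\end{proof}

\section{Differential Invariants and the Blaschke Problem}

\subsection{An Invariant of Order Eight}

Written in full,
\begin{equation}\label{Gfull}
\begin{aligned}
G_1={}&q^2+(\tfrac58u^2+\tfrac52k-c-a_1-ab)p-(au+b^2+b_1)q-\tfrac18bu^3\\
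&+(\tfrac32k_1-\tfrac12bk-bc-c_1)u+ak_2-k_{22}-be-e_1 .
\end{aligned}
\end{equation}
Only $e_1$ lies outside $\A_6$. Hence $H_0+e_{12}$ and $h=H_1+e_{11}$ have
coefficients in $\A_7$. The real invariant $e$ is quasilinear of order six in
$f$, with nonzero symbol. So $e_{11}\in\mathbb C$ and $e_{12}\in\mathbb R$ take
arbitrary values over any fixed $7$-jet of $f$.

Reducing $up^2q$ by \eqref{rules} in two ways gives
$\frac{25}{64}u^5p\equiv-\frac5{208}u^5p$. Thus $u^5p\equiv0$, likewise
$u^5q\equiv0$, and then $u^9\equiv0$. So Lemma~\ref{eigen} applies to
$G_1,G_2,H_0$ alone, with $9+5+5+1=20$ monomials. With the resulting matrix
$L_h$, put
\[
J=\det(e_{11}-L_h)\in\A_8 .
\]
This relative invariant vanishes for linearizable webs, because $h=e_{11}$ on
every solution. For a fixed $7$-jet and fixed $e_{12}$ it is a monic polynomial
in $e_{11}$, so its order is exactly eight.

\subsection{The Resultants}

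Define relative invariants $R_{jl}$ of order at most nine on $M_0$ by the
resultant
\[
\prod_{\chi(t)=0}\bigl(Q_1+\lambda Q_2+\nu Q_3+\lambda\nu Q_4\bigr)(t)
=\sum_{j,l=0}^{14}R_{jl}\,\lambda^j\nu^l,
\]
the roots being counted with multiplicity. A product of polynomials in
$\lambda,\nu$ is zero only if one factor is. So all the $R_{jl}$ vanish at a
point exactly when $Q_0,\dots,Q_4$ have a common root there.
Theorem~\ref{main} now gives the criterion in the form stated in \cite{GL}.

\begin{theorem}\label{inv}
A nonparallelizable $3$-web is linearizable if and only if the invariants $J$
and $R_{jl}$ vanish and \eqref{system} has a real smooth solution.
\end{theorem}

The test can also be made at a single point. The number of distinct common
roots of $Q_0,\dots,Q_4$ is upper semicontinuous on $M_0$. It is therefore
locally constant on a dense open subset $M_1$.

\begin{theorem}\label{gcd}
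Let $x\in M_1$, and let $\Gamma$ be the greatest common divisor of
$Q_0,\dots,Q_4$ at $x$. The projective classes of germs of linearizations at
$x$ correspond bijectively to the distinct real roots of $\Gamma$.
\end{theorem}

\begin{proof}
On a small disc around $x$ the distinct roots of $\chi$ are smooth functions
with disjoint graphs. Conjugation permutes them, so a root that is real at $x$
stays real. A root that is not common to all the $Q_j$ at $x$ is not common
nearby. Since the number of common roots is constant, those common at $x$ stay
common. Now apply Theorem~\ref{main} to the disc.
\end{proof}

\subsection{An Example}\label{example}

This example is not used above. It shows why the equations of \cite{GL} had to
be replaced.

In \cite{GL}, five constant linear combinations of the $G_j$ and $\D_lG_j$ are
treated, in a real frame, as linear equations for $p^2,q^2,pq,p,q$. Cramer's
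rule gives the first derivatives of the unknown as $V_1/V_0$ and $V_2/V_0$. By
their definition, all five final polynomials lie in the ideal $(V_0,V_1,V_2)$.
They are therefore annihilated by any function $u$ for which the linear
equations, constant terms included, are dependent. We construct a
nonlinearizable web with such a function.

The operator $[\D_1,\D_2]-wk$, acting in weight $w$, is a derivation. It kills
$u$ and the coefficients, and it sends $p$ to $-G_1$ and $q$ to $G_2$. The
computation of \eqref{first} shows that $\D_1B_2-\D_2B_1=3kF$. Applying the
derivation to $F$, we get $\D_2G_1-\D_1G_2=bG_2-aG_1$. So it is enough to make
$G_1,G_2,H_0,H_1,H_2$ linearly dependent as polynomials in $p,q$.

Let $\Delta(u)$ be the determinant of their coefficients of $p^2,q^2,pq,p,q$.
By \eqref{Gfull} these coefficients depend only on $u$ and the $6$-jet of $f$.
For real $u$ the determinant is real, because conjugation swaps two pairs of
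rows and two pairs of columns.

Choose a $6$-jet with $k\ne0$ at which all symmetrized derivatives of $k$ of
orders $1,2,3$ vanish, except that $k_{111}=k_{222}=4k$. At this jet
\begin{gather*}
e=1,\qquad a_1=-\tfrac34k,\qquad b_{11}=-3,\\
a=b=c=a_2=b_1=c_1=c_2=a_{11}=D_2a_1=D_2b_1=0 .
\end{gather*}
Up to terms free of $p$ and $q$, formula \eqref{Gfull} then gives
\[
H_0=\tfrac{13}4upq,\qquad H_1=Zq,\qquad H_2=\bar Zp,\qquad
Z=\tfrac3{32}u^3+\tfrac{145}{16}ku+5 .
\]
Thus $\Delta=\pm\frac{13}4u|Z|^2$ has a simple root at $u=0$. It continues to a
real root $u$ that depends analytically on the $6$-jet. At this root there is a
unique combination
\[
\Lambda=H_0+(\text{a linear combination of }G_1,G_2,H_1,H_2)
\]
that is free of $p$ and $q$. It is real by uniqueness, and it equals $H_0$ over
the chosen jet. So $\Lambda=0$ is one real analytic quasilinear equation of
order eight for $f$. Over the chosen jet its symbol is that of $-e_{12}$, which
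is nonzero.

Extend the chosen jet to an $8$-jet, taking $e_{12}$ so that $\Lambda=0$ and
then $e_{11}$ so that $J\ne0$. By the Cauchy--Kovalevskaya theorem, the equation
$\Lambda=0$ has a local analytic solution $f$ with this $8$-jet. For its web,
the function $u$ is a real analytic solution of the five equations constructed
as in \cite{GL}. Since $J\neq0$, the web is not linearizable.

\end{document}
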